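\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{stp}[teo]{}
\numberwithin{equation}{teo}

\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ol}{\overline}
\newcommand{\ox}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[From the coarse to the fine compactified Jacobian]
{From the coarse to the fine compactified Jacobian of a curve with spines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $X$ be a connected, reduced, projective curve over an algebraically
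closed field, with irreducible components $X_1,\dots,X_n$. Its Jacobian has
two standard compactifications by torsion-free, rank-1 sheaves. Both depend on
an integer $\chi$ and on rational weights $\fa=(a_1,\dots,a_n)$ with sum~1.
The coarse one, $U_X(\fa,\chi)$, is due to Oda and Seshadri \cite{OS} for
nodal curves and to Seshadri \cite{sesh} in general. It corepresents the
functor of semistable sheaves. The fine one, $J^P_X(\fa,\chi)$, is due to
Esteves \cite{ed01}. It represents the subfunctor of $P$-quasistable sheaves,
where $P$ is a nonsingular point of $X$. The inclusion of functors gives a map
$$
\Psi\colon J^P_X(\fa,\chi)\lra U_X(\fa,\chi).
$$

For a connected subcurve $Y$, put $a_Y:=\sum_{X_i\subseteq Y}a_i$, and call
$Y$ a spine if it meets the rest of $X$ only at separating nodes. Suppose that
each $Y$ with $a_Y\chi\in\ZZ$ contains $P$ or is a spine. Under this
hypothesis Esteves proved that $\Psi$ is a bijective closed embedding, and an
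isomorphism if $X$ is locally planar; see \cite{spine} Thm.~4.4. His proof
treats points by means of Jordan--H\"older filtrations. It separates tangent
vectors by theta functions, which are supplied by \cite{edsep} and \cite{ed01}
and must be descended through Seshadri's quotient. Finally, it deduces that
$U_X(\fa,\chi)$ is reduced from the theorem of \cite{AIK} on Hilbert schemes
of locally planar curves. Later, Melo and Viviani \cite{MV} determined exactly
when $\Psi$ is an isomorphism for nodal $X$. More recently, Fava, Pagani and
Viviani \cite{FPV} showed that compactified Jacobian spaces over
$\ol{\Mcal}_{g,n}$ do not depend on the stability condition imposed at
separating nodes.

Here we prove Esteves's theorem by writing down the inverse of $\Psi$. None of
the tools listed above is needed, and neither is planarity: our
Theorem~\ref{thm} says that, under the same hypothesis on $\fa$ and $\chi$,
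\emph{the map $\Psi$ is an isomorphism whatever the singularities of $X$}. Of
the two moduli schemes we use only their universal properties and that
$U_X(\fa,\chi)$ is separated.

More precisely, let $N$ be a separating node. Locally on its base, a family of
semistable sheaves on $X$ is made from a family on each side of $N$ and two
gluing parameters $u,v$ with $uv=0$. Rescaling the two sides moves $(u,v)$
along the coordinate axes, so the induced map to $U_X(\fa,\chi)$ does not
depend on $(u,v)$. Resetting $(u,v)$ to $(0,1)$ at each relevant node makes the
family $P$-quasistable. This is the inverse of $\Psi$.

The parameters $u,v$ are not new. They are those of Faltings's local
description of families of torsion-free sheaves at a node \cite{Fa}; see also
\cite{Ja} \S2.2. For a single sheaf on a curve with two components, compare
the triples of Nagaraj and Seshadri \cite{NS}. That the parameters vanish from
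the coarse space is, for nodal curves, visible in the computation of its
local rings by Casalaina-Martin, Kass and Viviani \cite{CMKV}. And the case
where $u$ or $v$ is a unit is the gluing in \cite{spine} Prop.~3.2. We do not
invoke these results. We obtain the description we need from a
Mayer--Vietoris sequence, after a twist that kills cohomology, a device
familiar from the theory of theta functions.

Section 2 recalls the definitions and shows that quasistability can be tested
at separating nodes. Section 3 describes families at one such node. Section 4
constructs the inverse.

\section{Fine compactified Jacobians}

We keep $X$, $P$, $\fa$ and $\chi$ as above, and denote the ground field by
$k$. Schemes are locally of finite type over $k$, and points are closed. A
\emph{subcurve} is a connected union of irreducible components of $X$, with
its reduced structure. A \emph{family} on a subcurve $Y$ over a scheme $T$ is
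a $T$-flat coherent sheaf $\Ical$ on $Y\times T$ whose fibers $\Ical_t$ are
torsion-free and of rank 1 on each component of $Y$. For $V\subseteq Y$ open,
we abbreviate $\Gamma(V\times T,\Ical)$ to $\Gamma(V,\Ical)$.

\begin{stp}\label{ss}
(\emph{Semistability})
For a coherent sheaf $F$ on $X$, of generic rank $r_i$ on $X_i$, set
$$
\beta(F):=\chi(F)-(a_1r_1+\cdots+a_nr_n)\chi.
$$
This is additive in exact sequences. Call $F$ \emph{semistable} if
$\beta(F)=0$ and $\beta\leq 0$ on all subsheaves of $F$; equivalently, if
$\beta(F)=0$ and $\beta\geq0$ on all quotients. If $F$ is an extension of two
sheaves with $\beta=0$, then $F$ is semistable if and only if both are.
Indeed, each subsheaf of $F$ is an extension of subsheaves of the two. For the
converse, test the subsheaf on its subsheaves and the quotient on its
quotients.

Let $I$ be torsion-free of rank 1 on $X$. For a subcurve $Y$, write $I_Y$ for
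$I|_Y$ modulo torsion. Any quotient of $I$ is, modulo torsion, a direct sum of
sheaves $I_Y$. So we recover the usual notion: $I$ is semistable if and only
if $\chi(I)=\chi$ and
$$
\beta(I_Y)=\chi(I_Y)-a_Y\chi\geq0
$$
for all subcurves $Y$. It is \emph{$P$-quasistable} if, in addition,
$\beta(I_Y)>0$ whenever $P\in Y\neq X$.
\end{stp}

\begin{stp}\label{fine}
(\emph{The functors})
Let $\UU$ be the Zariski sheaf associated to the functor that sends $T$ to the
set of isomorphism classes of families on $X$ over $T$ with semistable fibers.
The \emph{fine compactified Jacobian} $J^P_X(\fa,\chi)$ is the scheme that
represents the subsheaf of $\UU$ given by the families with $P$-quasistable
fibers. It exists by \cite{ed01} Thms.~A and B. We identify it with this
subsheaf.
\end{stp}

\begin{stp}\label{nodes}
(\emph{Spines and integer nodes})
An ordinary node $N$ of $X$ is \emph{separating} if $X-N$ is disconnected.
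Then $X$ is the union of two subcurves that meet only at $N$, the \emph{tails}
at $N$. Let $Y_N$ be the tail containing $P$. A \emph{spine} is a subcurve $Y$
such that $Y\cap\ol{X-Y}$ consists of separating nodes.

Call a separating node $N$ an \emph{integer node} if $a_{Y_N}\chi\in\ZZ$. Say
that a semistable, torsion-free, rank-1 sheaf $I$ on $X$ is \emph{strict at}
$N$ if $\beta(I_{Y_N})>0$.
\end{stp}

\begin{lema}\label{test}
Suppose each subcurve $Y$ with $a_Y\chi\in\ZZ$ contains $P$ or is a spine.
Then a semistable, torsion-free, rank-$1$ sheaf $I$ on $X$ is $P$-quasistable
if and only if it is strict at all integer nodes.
\end{lema}

\begin{proof}
``Only if'' holds by definition. Conversely, suppose $\beta(I_Y)=0$ for a
proper subcurve $Y$ containing $P$. The kernel of $I\to I_Y$ is a direct sum
of sheaves $K_1,\dots,K_m$ of rank 1 on the connected components
$Z_1,\dots,Z_m$ of $\ol{X-Y}$. The $\beta(K_i)$ are nonpositive with sum 0,
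so $\beta(K_1)=0$. Thus $a_{Z_1}\chi=\chi(K_1)$ is an integer. As
$P\notin Z_1$, the subcurve $Z_1$ is a spine. Its complement
$Y':=Y\cup Z_2\cup\cdots\cup Z_m$ is connected. So $Z_1$ meets $Y'$ at a
single node $N$, for if there were two, neither would be separating. Then $N$
is an integer node, $Y_N=Y'$, and $\beta(I_{Y'})=\beta(I/K_1)=0$. So $I$ is
not strict at $N$.
\end{proof}

\section{Curves with a separating node}

Stability plays no role in this section. Fix a separating node $N$, with tails
$Y$ and $Z$. Choose an affine neighborhood $W$ of $N$ in $X$ on which the
ideals of $Z$ and $Y$ are generated by functions $x$ and $y$, respectively.
So $x$ is a local parameter of $Y$ at $N$, and $y$ is one of $Z$.

A section of a family on $X$, $Y$ or $Z$ is determined by its restriction
away from $N$. Indeed, over $W$, multiplication by $x+y$ is injective on the
fibers, and hence on the family, by flatness.

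\begin{stp}\label{glue}
(\emph{Gluing})
Let $\Lcal$ and $\Mcal$ be families on $Y$ and $Z$ over $T=\Spec A$. They are
invertible along $N\times T$, because $N$ is a nonsingular point of each tail.
Suppose given $e\in\Gamma(W\cap Y,\Lcal)$ and $f\in\Gamma(W\cap Z,\Mcal)$
generating them along $N\times T$. For $u,v\in A$ with $uv=0$, consider the
sections
\begin{equation}\label{gens}
\eps:=e+u\,\frac fy\qquad\text{and}\qquad\varphi:=f+v\,\frac ex
\end{equation}
of $\Lcal(N)\oplus\Mcal(N)$ over $W$. They satisfy
\begin{equation}\label{rels}
x\eps=xe,\qquad y\varphi=yf,\qquad y\eps=u\varphi,\qquad x\varphi=v\eps.
\end{equation}
Let $\Gcal=\Gcal(\Lcal,\Mcal;u,v)$ be the subsheaf of
$\Lcal(N)\oplus\Mcal(N)$ that is the whole sheaf away from $N\times T$, and is
generated by $\eps$ and $\varphi$ along $N\times T$.

By \eqref{rels}, $\Gcal$ contains $\Lcal(-N)\oplus\Mcal(-N)$ and equals
$A\eps+A\varphi$ modulo this subsheaf. So
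$(\Lcal(N)\oplus\Mcal(N))/\Gcal$ is a free $A$-module with basis $e/x$, $f/y$.
Hence $\Gcal$ is a family on $X$, and its formation commutes with base change.
The following properties are read off from \eqref{gens}.
\begin{enumerate}
\item[(a)] If $v(t)=0$, then $\Gcal_t$ contains $\Mcal_t$ with quotient
$(\Gcal_t)_Y=\Lcal_t$. If $v(t)\neq0$, then $u(t)=0$, the sheaf $\Gcal_t$
contains $\Lcal_t$ with quotient $\Mcal_t$, and $(\Gcal_t)_Y=\Lcal_t(N)$.
\item[(b)] If $v$ is a unit, then $u=0$, and $\Gcal$ is obtained by gluing
$\Lcal(N)$ to $\Mcal$ along $N\times T$. Two such gluings differ by a unit of
$A$, which is absorbed by rescaling $\Lcal$. So, up to isomorphism, $\Gcal$
then depends only on $\Lcal$ and $\Mcal$. The symmetric statement holds if
$u$ is a unit.
\end{enumerate}
\end{stp}

\begin{prop}\label{normal}
Let $\Ical$ be a family on $X$ over $T$, and $t\in T$. Suppose $\Ical_t$ is an
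extension, in either order, of torsion-free, rank-$1$ sheaves $L$ on $Y$ and
$M$ on $Z$. Then, over an affine neighborhood of $t$, there are data as in
\ref{glue} such that
$$
\Ical\cong\Gcal(\Lcal,\Mcal;u,v),\qquad\Lcal_t\cong L,\qquad\Mcal_t\cong M.
$$
These conditions determine $\Lcal$ and $\Mcal$ up to isomorphism near $t$.
\end{prop}

\begin{proof}
Call a sheaf on a curve \emph{acyclic} if $h^0=h^1=0$. There is a divisor $D$
on the nonsingular locus of $X$ such that $(L\oplus M)(D)$ is acyclic. Indeed,
start with $D$ so ample that $h^1=0$. As long as there is a nonzero section,
subtract a nonsingular point where it does not vanish; this lowers $h^0$ and
keeps $h^1=0$. Twisting everything by $D$, and shrinking $W$ to avoid $D$, we
may assume that $L$ and $M$ are acyclic. Then so is $\Ical_t$. Shrinking $T$,
we may assume that $T=\Spec A$ and that all fibers of $\Ical$ are acyclic.
Then $\Ical$ has no cohomology on $X\times T$.

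\emph{The families $\Lcal$ and $\Mcal$.}
Let $\pi\colon X\to Y$ be the map that is the identity on $Y$ and contracts
$Z$ to $N$, and let $\Lcal:=(\pi\times 1_T)_*\Ical$. This is a coherent sheaf,
equal to $\Ical$ over $Y-N$, with
$\Gamma(W\cap Y,\Lcal)=\Gamma(W\cup Z,\Ical)$. Define $\Mcal$ on $Z\times T$
symmetrically. The open sets $W\cup Z$ and $W\cup Y$ cover $X$ and meet in
$W$. As $\Ical$ has no cohomology, their Mayer--Vietoris sequence reads
\begin{equation}\label{MV}
\Gamma(W\cap Y,\Lcal)\oplus\Gamma(W\cap Z,\Mcal)
\overset{\sim}{\lra}\Gamma(W,\Ical).
\end{equation}
The same holds for each fiber $\Ical_s$. The right-hand side is flat over $A$
and commutes with passage to fibers, and hence the same is true of each
summand. So $\Lcal$ is flat and $\Lcal_s=\pi_*\Ical_s$. This sheaf is acyclic,
by the Leray spectral sequence, and thus has no torsion. Therefore $\Lcal$ is
a family with acyclic fibers. Also, $\pi_*M=R^1\pi_*M=0$, so $\Lcal_t\cong L$.
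Likewise for $\Mcal$.

\emph{The parameters $u$ and $v$.}
By acyclicity, restriction maps $\Gamma(Y,\Lcal(N))$ isomorphically onto the
invertible $A$-module $\Lcal(N)|_{N\times T}$, and similarly for $\Mcal$.
Shrinking $T$, choose bases
$$
\Gamma(Y,\Lcal(N))=Ag\qquad\text{and}\qquad\Gamma(Z,\Mcal(N))=Ah.
$$
Then $e:=xg$ and $f:=yh$ generate $\Lcal$ and $\Mcal$ along $N\times T$. Write
$\eps\in\Gamma(W\cup Z,\Ical)$ and $\varphi\in\Gamma(W\cup Y,\Ical)$ for $e$
and $f$ regarded as sections of $\Ical$. By \eqref{MV}, they span
$\Gamma(W,\Ical)$ modulo $(x,y)$, so they generate $\Ical$ along $N\times T$.

The section $y\eps$ vanishes on $W-Z$, so it extends by zero to an element of
$\Gamma(W\cup Y,\Ical)=\Gamma(W\cap Z,\Mcal)$. In other words,
$\eps|_{Z-N}$ extends to a global section of $\Mcal(N)$. So it equals $uh$ for
some $u\in A$. Symmetrically, $\varphi|_{Y-N}=vg$ for some $v\in A$. Thus
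\eqref{gens} holds over $W-N$. Moreover, the sections $y\eps$ and $uf$ of
$\Mcal$ agree away from $N$, hence are equal; that is, $y\eps=u\varphi$ in
$\Ical$. Restricting to $W-Z$ we get $0=uv\,e/x$, whence $uv=0$. Now $\Ical$
and $\Gcal(\Lcal,\Mcal;u,v)$ agree away from $N$, and this identification
matches their generators along $N\times T$. So they are isomorphic.

\emph{Uniqueness.}
Suppose also $\Ical=\Gcal(\Lcal',\Mcal';u',v')$ with $\Lcal'_t\cong L$ and
$\Mcal'_t\cong M$, and let $e',f',\eps',\varphi'$ be as in \ref{glue}.
Shrinking $T$, we may assume that $\Lcal'$ and $\Mcal'$ have acyclic fibers.
Then $\Mcal'(N)$ has a global section $h'$ with the same polar part as $f'/y$,
say $h'\equiv f'/y+cf'$ modulo $\Mcal'(-N)$, where $c\in A$. Since $u'v'=0$,
$$
e'+u'h'\equiv\eps'+u'c\,\varphi'\pmod{\Mcal'(-N)}.
$$
So $e'+u'h'$ lies in $\Gamma(W\cup Z,\Ical)$: it is a section of $\Lcal$ that
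equals $e'$ away from $N$. Hence the identification of $\Lcal'$ with $\Lcal$
over $Y-N$ extends to an injection $\Lcal'\to\Lcal$. On each fiber this map is
injective, as the source is torsion-free, and so bijective, as both sides have
Euler characteristic 0. By Nakayama's lemma, $\Lcal'\cong\Lcal$. Likewise,
$\Mcal'\cong\Mcal$.
\end{proof}

\section{Coarse compactified Jacobians}

\begin{stp}\label{coarse}
(\emph{The universal property})
By \cite{sesh} Thm.~15, p.~155, there are a projective scheme
$U_X(\fa,\chi)$, the \emph{coarse compactified Jacobian}, and a map of
functors
$$
\eta\colon\UU\lra U_X(\fa,\chi)
$$
through which each map from $\UU$ to a scheme factors uniquely. (The
sheafification in \ref{fine} does not change the maps to a scheme.) The map
$\Psi$ is the restriction of $\eta$ to $J^P_X(\fa,\chi)$.
\end{stp}

\begin{lema}\label{const}
Let $\Lcal,\Mcal,e,f$ be as in \ref{glue}, and suppose that the fibers of
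$\Lcal$ and $\Mcal$ are semistable. Then so are those of
$\Gcal(\Lcal,\Mcal;u,v)$, and the induced map $T\to U_X(\fa,\chi)$ does not
depend on $(u,v)$.
\end{lema}

\begin{proof}
The first claim follows from \ref{glue}(a) and \ref{ss}. For the second, let
$S:=\Spec A[p,q]/(pq)$, and let $\gamma\colon S\to U_X(\fa,\chi)$ be induced
by the family $\Gcal(\Lcal_S,\Mcal_S;p,q)$. Each pair $(u,v)$ is a section of
$S\to T$, so it suffices to show that $\gamma$ factors through $T$.

By \ref{glue}(b), $\gamma$ factors through $T$ where $q$ is invertible. This
locus is schematically dense in the axis $p=0$, and $U_X(\fa,\chi)$ is
separated. So $\gamma$ factors through $T$ on the whole axis $p=0$, and
likewise on the axis $q=0$. The two resulting maps from $T$ coincide, because
the axes share the section $p=q=0$. Since $(p)\cap(q)=0$, the closed subscheme
where $\gamma$ agrees with this common map is all of $S$.
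\end{proof}

\begin{prop}\label{reset}
For each integer node $N$ there is a map of functors $\rho_N\colon\UU\to\UU$
such that:
\begin{enumerate}
\item $\eta\rho_N=\eta$;
\item $\rho_N$ fixes each family whose fibers are strict at $N$;
\item for each $I\in\UU(k)$, the sheaf $\rho_N(I)$ is strict at $N$ and at
each integer node where $I$ is strict.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y:=Y_N$, let $Z$ be the other tail, and let $I\in\UU(k)$. The cokernel of
the injection $I\to I_Y\oplus I_Z$ is a quotient of both $I_Y$ and $I_Z$,
hence of $I_Y|_N$, so it has length at most 1. Thus the nonnegative integers
$\beta(I_Y)$ and $\beta(I_Z)$ have sum at most 1, and one of them is 0. So $I$
is an extension, in one order or the other, of torsion-free, rank-1 sheaves
$L(I)$ on $Y$ and $M(I)$ on $Z$ with $\beta=0$. They are semistable by
\ref{ss}. They are characterized by agreeing with $I$ away from $N$ and having
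$\beta=0$, because torsion-free, rank-1 sheaves on a tail that agree away from
$N$ differ by a multiple of $N$.

Let $\Ical$ be a family with semistable fibers. By Proposition~\ref{normal},
locally on the base, $\Ical\cong\Gcal(\Lcal,\Mcal;u,v)$, where $\Lcal$ and
$\Mcal$ have $\beta=0$ on one fiber, and hence on all nearby fibers. So
$\Lcal_s\cong L(\Ical_s)$ and $\Mcal_s\cong M(\Ical_s)$ for each of them. Set
$$
\rho_N(\Ical):=\Gcal(\Lcal,\Mcal;0,1).
$$
By the uniqueness in Proposition~\ref{normal} and by \ref{glue}(b), this family
is independent of the choices up to isomorphism locally on the base, and it is
compatible with base change. By Lemma~\ref{const}, it defines a map
$\rho_N\colon\UU\to\UU$ that satisfies (1).

By \ref{glue}(a), a fiber of $\Gcal(\Lcal,\Mcal;u,v)$ is strict at $N$ exactly
where $v$ does not vanish. With \ref{glue}(b), this gives (2) and the first
half of (3). Finally, let $C$ and $C'$ be the tails at another integer node,
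with $N\notin C$. The sheaves $I_C$ and $K:=\ker(I\to I_{C'})$ depend only on
$I|_{X-N}$, which $\rho_N$ does not change. So $\rho_N$ changes neither
$\beta(I_C)$ nor $\beta(I_{C'})=-\beta(K)$.
\end{proof}

\begin{teo}\label{thm}
Suppose each subcurve $Y$ with $a_Y\chi\in\ZZ$ contains $P$ or is a spine.
Then $\Psi\colon J^P_X(\fa,\chi)\to U_X(\fa,\chi)$ is an isomorphism.
\end{teo}

\begin{proof}
Let $\rho$ be the composition, in any order, of the $\rho_N$ for all integer
nodes $N$ (the identity if there are none). By Proposition~\ref{reset} and
Lemma~\ref{test}, $\rho$ maps $\UU$ to $J^P_X(\fa,\chi)$, restricts to the
identity on $J^P_X(\fa,\chi)$, and satisfies $\Psi\rho=\eta$. By \ref{coarse},
there is a map $r\colon U_X(\fa,\chi)\to J^P_X(\fa,\chi)$ with $r\eta=\rho$.
Restricting this equation to $J^P_X(\fa,\chi)$ gives $r\Psi=\mathrm{id}$. And
$\Psi r\eta=\Psi\rho=\eta$, so $\Psi r=\mathrm{id}$ by the uniqueness in
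\ref{coarse}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIK} A. Altman, A. Iarrobino and S. Kleiman,
\emph{Irreducibility of the compactified Jacobian}.
In: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977,
1--12.

\bibitem{CMKV} S. Casalaina-Martin, J. L. Kass and F. Viviani,
\emph{The local structure of compactified Jacobians}.
Proc. London Math. Soc. \textbf{110} (2015), 510--542.

\bibitem{edsep} E. Esteves,
\emph{Separation properties of theta functions}.
Duke Math. J. \textbf{98} (1999), 565--593.

\bibitem{ed01} E. Esteves,
\emph{Compactifying the relative Jacobian over families of reduced curves}.
Trans. Amer. Math. Soc. \textbf{353} (2001), 3045--3095.

\bibitem{spine} E. Esteves,
\emph{Compactified Jacobians of curves with spine decompositions}.
Geom. Dedicata \textbf{139} (2009), 167--181; arXiv:0712.1176.

\bibitem{Fa} G. Faltings,
\emph{Moduli-stacks for bundles on semistable curves}.
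Math. Ann. \textbf{304} (1996), 489--515.

\bibitem{FPV} M. Fava, N. Pagani and F. Viviani,
\emph{A complete classification of modular compactifications of the universal
Jacobian}. arXiv:2603.05455.

\bibitem{Ja} T. J. Jarvis,
\emph{Geometry of the moduli of higher spin curves}.
Internat. J. Math. \textbf{11} (2000), 637--663; arXiv:math/9809138.

\bibitem{MV} M. Melo and F. Viviani,
\emph{Fine compactified Jacobians}.
Math. Nachr. \textbf{285} (2012), 997--1031; arXiv:1009.3205.

\bibitem{NS} D. S. Nagaraj and C. S. Seshadri,
\emph{Degenerations of the moduli spaces of vector bundles on curves I}.
Proc. Indian Acad. Sci. Math. Sci. \textbf{107} (1997), 101--137.

\bibitem{OS} T. Oda and C. S. Seshadri,
\emph{Compactifications of the generalized Jacobian variety}.
Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

\bibitem{sesh} C. S. Seshadri,
\emph{Fibr\'es vectoriels sur les courbes alg\'ebriques}.
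Ast\'erisque \textbf{96} (1982).

\end{thebibliography}

\end{document}
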